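\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\bU}{\mathbf U}
\newcommand{\bM}{\mathbf M}
\newcommand{\ru}{\mathrm u}
\newcommand{\rv}{\mathrm v}
\newcommand{\re}{\mathrm e}
\newcommand{\Id}{\mathrm{Id}}
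\newcommand{\Real}{\operatorname{Re}}
\newcommand{\one}{\mathbf 1}
\newcommand{\stabto}{\xrightarrow{\mathrm{st}}}

\title{Fluctuations of density dependent multitype branching processes started from one individual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a supercritical multitype Crump--Mode--Jagers population with a single ancestor, in which each birth succeeds with a probability depending on $X/N$. Here $X$ is the population counted with a random characteristic and $N$ is large. The class contains non-Markovian epidemics and logistic growth models. We prove a functional central limit theorem for $X$ in the time window where it is of order $N$. The centering is a solution of the nonlinear limit equation, selected by finitely many martingale limits, and the remainder is Gaussian of order $\sqrt N$, up to a logarithmic factor in the critical case. Thus the Kesten--Stigum trichotomy survives saturation and is visible in the macroscopic growth curve. We also show that the usual approximation, a deterministic curve shifted by the random delay of the coupled branching process, has an error of order $\sqrt{N\log N}$ even when the spectral gap is large.
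\end{abstract}

\section{Introduction}

In a Crump--Mode--Jagers (CMJ) process with $J$ types, individuals bear children at ages given by independent copies of a family of point processes. The population is measured by adding up a random characteristic over its members. In the supercritical case this sum grows like $We^{\alpha t}$, where $\alpha$ is the Malthusian parameter and $W$ is a martingale limit \cite{Ne,Ja}. The fluctuations obey the trichotomy that Kesten and Stigum \cite{KS} found for Galton--Watson processes. Characteristic roots with real part above $\alpha/2$ contribute further martingale limits, roots with real part $\alpha/2$ contribute Gaussian terms with a polynomial correction, and the rest is Gaussian noise. Kolesko and Sava-Huss \cite{KSH} obtained the complete expansion in discrete time and raised the problem for general multitype processes. The single-type case is due to Iksanov, Kolesko and Meiners \cite{IKM}, and the irreducible multitype case was recently settled by Kolesko, Ko{\l}odziejska and Meiners \cite{KKM}.

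In many applications the branching process describes only the beginning. An epidemic runs out of susceptibles, and an invading population meets a carrying capacity. If $N$ is the size of the system, the population coincides with a branching process only for about $\sqrt N$ births \cite{BD}, whereas one usually observes it when it is of order $N$. To first order that stage is understood: the population follows a deterministic curve, shifted in time by $\alpha^{-1}\log(N/W)$. This was proved by Barbour and Reinert \cite{BR} for general multitype epidemics and by Barbour, Hamza, Kaspi and Klebaner \cite{BHKK} for Markov population processes; see also \cite{BEM}.

Central limit theorems for such systems go back to Kurtz \cite{Ku}, and cover age-structured populations \cite{FHJK} and epidemics with varying infectivity \cite{PP}. They start from a population that is already of order $N$. We know of no corresponding theorem for a multitype population started from one individual, even in the Markov case. It cannot be obtained by joining the two existing theories. When the exact coupling ends, the relative noise is still at least $N^{-1/4}$, while the effects to be resolved have relative size $N^{-1/2}$.

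\textbf{Our contribution.} We prove such a theorem for multitype CMJ processes in which a birth of type $j$ at time $t$ succeeds with probability $f_j(X(t-)/N)$. The results are as follows.
\begin{enumerate}[1.]
\item The martingale limits belonging to roots with real part above $\alpha/2$ select a solution of the nonlinear limit equation. Around this solution, $X$ satisfies a functional central limit theorem with the same dichotomy as in \cite{KSH} (Theorem \ref{thm:main}).
\item Align the growth curve at the time it reaches a given macroscopic level. Its shape then has Gaussian fluctuations if $\alpha$ is the only root with real part above $\alpha/2$. A second such root $\lambda$ produces a term of order $N^{\Real\lambda/\alpha}$, whose amplitude is decided by the first few individuals (Corollary \ref{cor:shape}).
\item The correct time shift differs from that of the coupled branching process by a Gaussian term of order $\sqrt{\log N/N}$, which we compute (Theorem \ref{thm:mart}). This gives the exact error of the first-order approximation when there are no other large or critical roots (Corollary \ref{cor:shift}).
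\end{enumerate}

The proof does not split time into phases. We write the population exactly as a solution of a deterministic nonlinear equation whose input is a linear image of a sum of martingale differences. We then differentiate this equation on the whole time axis, in a norm with weight close to $e^{\alpha t/2}$. The passage to centered contributions of single individuals is the star construction of \cite{KSH,IKM}, and the coupling with the branching process is that of \cite{BD}. The decomposition of the renewal measure is classical \cite{GLS,KMT}. For epidemics, the one-parameter family of limit curves goes back to \cite{Di}.

We assume fourth moments and a bounded density for the ages at birth. In particular the lattice case is not treated, and we do not aim at the weakest assumptions for $f\equiv1$, for which we refer to \cite{KKM}.

\textbf{Structure of the paper.} Section \ref{sec:prelim} introduces the branching process and its characteristic roots. Section \ref{sec:model} defines the density dependent process and states the two theorems. Section \ref{sec:aux} studies the limit equation and the martingales. Section \ref{sec:proof} proves Theorem \ref{thm:main} and applies it to growth curves and epidemics.

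\section{Preliminaries}\label{sec:prelim}

\textbf{Conventions and notations.} Vectors are columns unless stated otherwise, $\re_1,\dots,\re_J$ is the standard basis of $\R^J$, and $|\cdot|$ is the sum of the absolute values of the entries. A right-continuous function of locally bounded variation that vanishes at $-\infty$ is identified with its Stieltjes measure. For a matrix of measures $\nu$ we write
\[
\nu*z(t)=\int\nu(ds)\,z(t-s),\qquad \hat\nu(\lambda)=\int e^{-\lambda s}\nu(ds).
\]
We fix an arbitrary $b\in\R$ and put $\|z\|_c=\sup_{t\le b}e^{-ct}|z(t)|$. Constants $C$ may depend on $b$, but not on $N$ or $t$.

Stable convergence, written $\stabto$, refers to the $\sigma$-field $\F_\infty$ defined below. All our limit processes are continuous. Tightness or convergence of c\`adl\`ag processes in a weighted supremum norm means that they are within $o_\Prob(1)$, in that norm, of continuous processes with this property.

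\subsection{Multitype CMJ processes}

A \emph{life} is a random pair $(\xi,\Phi)$. Here $\xi=(\xi_{ij})$ is a $J\times J$ matrix of point processes on $(0,\infty)$, and $\xi_{ij}$ lists the ages at which an individual of type $j$ bears children of type $i$. The \emph{characteristic} $\Phi:\R\to\R^{d\times J}$ is right-continuous, has locally bounded variation, and vanishes on $(-\infty,0)$. It may depend on $\xi$. Put
\[
\mu=\E\xi,\qquad \phi=\E\Phi,\qquad \xi^\circ=\xi-\mu,\qquad\Phi^\circ=\Phi-\phi .
\]

\paragraph{Assumptions.}
\begin{enumerate}[({A}1)]
\item For some $\alpha>0$, the matrix $\hat\mu(\alpha)$ is irreducible with spectral radius $1$.
\item There is $\vartheta\in(0,\alpha/2)$ with $\int e^{-\vartheta s}|\phi|(ds)<\infty$ such that, for each $j$, the variation measure $V$ of $(\xi\re_j,\Phi^\circ\re_j)$ satisfies $\E[\hat V(\vartheta)^4]<\infty$ and
\[
\E\big[(1+\hat V(\vartheta))^3\,V(F)\big]\le C\int_Fe^{\vartheta s}ds\qquad\text{for all Borel }F\subset(0,\infty).
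\]
\end{enumerate}
For example, (A2) holds for Poisson contacts at a bounded rate during an infectious period with a bounded density, with $\Phi$ the indicator of being infectious. It implies that $\mu$ has a density bounded by $Ce^{\vartheta s}$. It also implies that the variation measure $V^\circ$ of a column of $\Gamma=(\xi^\circ,\Phi^\circ)$ satisfies, for $q\in\{1,2,4\}$ and $F\subset(0,t]$,
\begin{equation}\label{eq:V}
\E\, V^\circ([0,t])^q\le Ce^{q\vartheta t},\qquad \E\, V^\circ(F)^q\le C\,\mathrm{Leb}(F)\,e^{q\vartheta t}.
\end{equation}

\textbf{The family tree.} An ancestor of type $i_0$ is born at time $0$. Every individual has an independent life, of which it uses the column of its type, and an independent uniform mark on $[0,1]$. We number the individuals in order of birth, breaking ties lexicographically. The $k$-th individual has birth time $S_k$, type $j_k$ and mark $\omega_k$, and $\xi_k,\Phi_k,\xi_k^\circ,\Phi_k^\circ,\Gamma_k$ denote its columns. If fewer than $k$ individuals are born, terms with index $k$ are zero.

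Let $\F_k$ be generated by the lives and marks of the first $k$ individuals, and $\F_\infty$ by all $\F_k$. Then $S_k$ and $j_k$ are $\F_{k-1}$-measurable. The vector of births up to time $t$ is $Z(t)=\sum_{S_k\le t}\re_{j_k}$. Its mean is $U([0,t])\re_{i_0}$, where $U=\sum_{n\ge0}\mu^{*n}$. We put $U^+=U-\delta_0\Id$, and we write $\E_j$ when the ancestor has type $j$.

\textbf{Spectral decomposition of the renewal measure.} A \emph{root} is a number $\lambda$ with $\Real\lambda>\vartheta$ and $\det(\Id-\hat\mu(\lambda))=0$. For a root $\lambda$ let
\[
p_\lambda(t)=\operatorname{Res}_{z=\lambda}\,e^{zt}(\Id-\hat\mu(z))^{-1},\qquad t\in\R .
\]
This is $e^{\lambda t}$ times a polynomial, and $\mu*p_\lambda=p_\lambda$. By the Riemann--Lebesgue lemma, each half-plane $\Real z\ge c$ with $c>\vartheta$ contains finitely many roots. By Perron--Frobenius theory, $\alpha$ is the only root with $\Real\lambda\ge\alpha$, and $p_\alpha(t)=\alpha e^{\alpha t}\ru\rv$. Here the column $\ru$ and the row $\rv$ are the positive eigenvectors of $\hat\mu(\alpha)$ with $|\ru|=1$ and $-\alpha\rv\hat\mu'(\alpha)\ru=1$.

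Let $\sigma^1$ and $\sigma^2$ be the sets of roots with $\Real\lambda>\alpha/2$ and $\Real\lambda=\alpha/2$, and let $p^{(i)}=\sum_{\lambda\in\sigma^i}p_\lambda$. We fix numbers
\[
\vartheta<\theta<\alpha/2<\gamma<\beta<\alpha<\kappa<\theta+\gamma
\]
such that every root in the strip $\theta\le\Real z\le\gamma$ belongs to $\sigma^2$, and every root other than $\alpha$ has real part less than $\beta$. This is possible by choosing first $\gamma$ and then $\theta$ close to $\alpha/2$.

\begin{lemma}\label{lem:U}
On the whole real line,
\[
U(dt)=p^{(1)}(t)\,dt+\one_{\{t\ge0\}}p^{(2)}(t)\,dt+\nu(dt),\qquad\int(e^{-\theta t}+e^{-\gamma t})\,|\nu|(dt)<\infty .
\]
The measure $U^+$ has a density bounded by $Ce^{\alpha t}$.
\end{lemma}
\begin{proof}
By Wiener's lemma and Cramer's rule, $(\Id-\hat\mu)^{-1}=\hat\nu_0$ on the line $\Real z=\theta$, where $\int e^{-\theta t}|\nu_0|(dt)<\infty$. The functions $\int(t-s)^+U(ds)$ and $\int(t-s)^+\nu_0(ds)$ are the integrals of $(2\pi i)^{-1}e^{zt}z^{-2}(\Id-\hat\mu(z))^{-1}$ over the lines $\Real z=2\alpha$ and $\Real z=\theta$. Applying the residue theorem and differentiating twice gives $U=(p^{(1)}+p^{(2)})dt+\nu_0$. Thus $\nu$ equals $\nu_0$ on $[0,\infty)$ and $-p^{(1)}dt$ on $(-\infty,0)$, which proves the first claim. In particular $|U([0,t])|\le Ce^{\alpha t}$, and the second claim follows from $U^+=\mu*U$.
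\end{proof}

We use the martingale central limit theorem in the following form; see \cite[Theorem 6.1]{HL}, and truncate the rows.

\begin{proposition}\label{prop:mclt}
For each $N$, let $(d_{N,k})_k$ be real martingale differences for a filtration $\F_{N,k}\supset\F_k$, with $\sum_k\E d_{N,k}^2<\infty$. Suppose that the conditional Lindeberg condition holds and that $\sum_k\E[d_{N,k}^2\mid\F_{N,k-1}]$ converges in probability to an $\F_\infty$-measurable variable $v$. Then $\sum_kd_{N,k}\stabto\sqrt v\,\mathcal N$, where $\mathcal N$ is standard normal and independent of $\F_\infty$.
\end{proposition}

\section{Density dependent processes counted with characteristics}\label{sec:model}

\begin{definition}
Let $f_1,\dots,f_J:\R^d\to\R$ and $N\ge1$. Put $a_k=1$ if $k=1$ or the parent of the $k$-th individual is accepted, and $a_k=0$ otherwise. The $k$-th individual is \emph{accepted} if $\chi_k=1$, where, recursively,
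\[
\pi_k=f_{j_k}\big(X(S_k-)/N\big),\qquad \chi_k=a_k\one_{\{\omega_k\le\pi_k\}},\qquad X(t)=\sum_k\chi_k\Phi_k(t-S_k).
\]
We call $X$ the \emph{density dependent process counted with characteristic $\Phi$}. The attempted and the accepted births are counted by
\[
Y(t)=\sum_{S_k\le t}a_k\re_{j_k},\qquad I(t)=\sum_{S_k\le t}\chi_k\re_{j_k}.
\]
\end{definition}

The dependence on $N$ is suppressed. The value $N=\infty$ means that everybody is accepted.

\paragraph{Assumption on the interaction.}
\begin{enumerate}
\item[(A3)] Each $f_j$ is bounded and $C^1$ with bounded gradient, and $f_j(0)=1$. It takes values in $[0,1]$ on a closed set that almost surely contains $X(t)/N$ for all $t$ and $N$.
\end{enumerate}
We regard $f=\operatorname{diag}(f_j)$ and $h=\Id-f$ as diagonal matrices, and $\nabla h(x)z$ denotes the derivative of $h$ in direction $z$.

\begin{example}\label{ex:sir}
Consider a community with $n_jN$ members of type $j$. An infective makes contacts at the ages given by $\xi$, no two at the same time, with uniformly chosen members of the prescribed type. Let the first $J$ rows of $\Phi$ be $\one_{[0,\infty)}\Id$, and let $f_j(x)=1-x_j/n_j$ for $0\le x_j\le n_j$. This is the multitype stochastic Kermack--McKendrick epidemic. Further rows of $\Phi$ can count exposed, infectious or hospitalized cases. If the first $J$ rows instead count those who are currently not susceptible, we get SIS and SIRS epidemics. Counting the living individuals gives logistic growth.
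\end{example}

\textbf{The martingale limits.} Define the \emph{innovations} $\bM=(M^\xi,M^\Phi,D)$ by
\[
(M^\xi,M^\Phi)(t)=\sum_k\chi_k\Gamma_k(t-S_k),\qquad D(t)=\sum_{S_k\le t}(\chi_k-a_k\pi_k)\re_{j_k},
\]
and put $M=\re_{i_0}\one_{[0,\infty)}+M^\xi+D$. For fixed $t$, each innovation is a sum of $\F_k$-martingale differences. Let
\begin{equation}\label{eq:Lambda}
\Lambda_N(t)=\int_0^\infty p^{(1)}(t-s)M(s)\,ds,\qquad W_N=\alpha\rv\int_0^\infty e^{-\alpha s}M(s)\,ds .
\end{equation}
The integrals converge by Lemma \ref{lem:innov}. The function $\Lambda_N$ belongs to the finite-dimensional space $E$ of real exponential polynomials that solve $\Lambda=\mu*\Lambda$, have exponents in $\sigma^1$, and have degree at most that of $p^{(1)}$. Its component with exponent $\alpha$ is $W_Ne^{\alpha t}\ru$.

For $N=\infty$ we write $M_\infty$, $\Lambda_\infty$ and $W$. Then $\Lambda_\infty$ is the counterpart of the term $A_1^nW^{(1)}$ in \cite{KSH}, and $W$ is the limit of Nerman's martingale. We have $W\ge0$ and $\E_jW=\rv_j$. The event $\{W>0\}$ is that of a major outbreak. On it we put $\Theta=\alpha^{-1}\log W$. Finally, let $T_N=\alpha^{-1}\log N$.

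\textbf{The limit equation.} The deterministic model for the accepted births is
\begin{equation}\label{eq:limit}
\iota'=f(\phi*\iota)\,(\mu*\iota')\quad\text{on }\R,\qquad\iota(-\infty)=0 .
\end{equation}
By Lemma \ref{lem:S}, each $\Lambda\in E$ determines a unique solution $\iota=\cS\Lambda$ with $\iota'-\Lambda'=O(e^{2\gamma t})$ as $t\to-\infty$. The map $\cS$ commutes with time shifts. It parametrizes the strong unstable manifold of the empty population. We write
\[
\bx[\Lambda]=(\mu*\cS\Lambda,\ \phi*\cS\Lambda),\qquad \iota_*=\cS(e^{\alpha\cdot}\ru),\qquad \bx_*=(y_*,x_*)=\bx[e^{\alpha\cdot}\ru].
\]
Thus $x_*$ is the usual deterministic growth curve.

For a pair $\bx=(y,x)$ and an \emph{input} $\ell$, consider the equation
\begin{equation}\label{eq:master}
\bx=\ell-\bU*Q[\bx],\qquad Q[\bx](t)=\int_{(-\infty,t]}h(x(s-))\,y(ds),\qquad\bU=(U^+,\phi*U).
\end{equation}
For an $\R^J$-valued function $\zeta$ put $\zeta^\phi=(\zeta,\phi*\zeta)$. We shall see that $\bx[\Lambda]$ solves \eqref{eq:master} with input $\Lambda^\phi$. The derivative of $Q$ at $\bx_*$ in the direction $\bz=(z_1,z_2)$ is
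\[
\cQ_*\bz(t)=h(x_*(t))z_1(t)+\int_{-\infty}^t\Big([\nabla h(x_*)z_2]\,y_*'-[\nabla h(x_*)x_*']\,z_1\Big)ds .
\]
Let $\eta$ be continuous and $O(e^{\theta t})$ at $-\infty$. By Lemma \ref{lem:gronwall}, the equation $\bz=\eta-\bU*\cQ_*\bz$ has a unique solution in the same class. We denote it by $\cL\eta$, and its $\R^d$-component by $\cL_2\eta$.

\textbf{The Gaussian processes.} The following centered Gaussian processes are independent of $\F_\infty$. The process $(B^\xi,B^\Phi)$ has covariance
\begin{equation}\label{eq:cov}
\sum_{j=1}^J\int\E\big[\Gamma(t-s)\re_j\,(\Gamma(t'-s)\re_j)^\top\big]\,\iota_{*,j}'(s)\,ds .
\end{equation}
The process $B^D$ is independent of it and has covariance $\int_{-\infty}^{t\wedge t'}h(x_*)\operatorname{diag}(\iota_*')\,ds$. Section \ref{sec:proof} shows that these are covariances of continuous processes.

If $\sigma^2\ne\emptyset$, let $l$ be the largest degree of the polynomials $e^{-\lambda t}p_\lambda(t)$, $\lambda\in\sigma^2$, and let $P_\lambda$ be their coefficients of $t^l$. Let $\zeta$ be the real process with covariance
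\begin{equation}\label{eq:covcrit}
\frac{\alpha}{2l+1}\sum_{\lambda\in\sigma^2}\frac{e^{\lambda t+\bar\lambda t'}}{|\lambda|^2}\,P_\lambda\Sigma_\lambda P_\lambda^*,\qquad
\Sigma_\lambda=\E\big[\widehat{\xi^\circ}(\lambda)\operatorname{diag}(\ru)\,\widehat{\xi^\circ}(\lambda)^*\big].
\end{equation}

\begin{theorem}\label{thm:main}
Assume (A1)--(A3). Under $\Prob(\,\cdot\mid W>0)$, locally uniformly in $t\in\R$,
\[
\frac{X(T_N+t)-N\,\big(\phi*\cS(\Lambda_N/N)\big)(T_N+t)}{r_N}\ \stabto\ \cG(t+\Theta),\qquad N\to\infty .
\]
Here $\cG=\cL_2\eta$ is a continuous centered Gaussian process independent of $\F_\infty$, and $r_N$ and $\eta$ are as follows.
\begin{enumerate}[i)]
\item If $\sigma^2=\emptyset$, then $r_N=\sqrt N$ and $\eta=\big(\nu*(B^\xi+B^D)\big)^\phi+(-B^D,B^\Phi)$.
\item Otherwise $r_N=T_N^{\,l+1/2}\sqrt N$ and $\eta=\zeta^\phi$.
\end{enumerate}
\end{theorem}

The second theorem compares the centering with the martingale limits of the branching process. A superscript $\lambda$ denotes the component with exponent $\lambda$.

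\begin{theorem}\label{thm:mart}
Assume (A1)--(A3).
\begin{enumerate}[i)]
\item $\Lambda_N\to\Lambda_\infty$ in $L^2$, as random elements of $E$. For $\lambda\in\sigma^1\setminus\{\alpha\}$ and fixed $t$, the difference $(\Lambda_N^\lambda-\Lambda_\infty^\lambda)(T_N+t)$ is $O(\sqrt N)$ in $L^2$.
\item With $c_j=-\nabla f_j(0)\hat\phi(\alpha)\ru$,
\[
\sqrt{\frac N{\log N}}\,(W_N-W)\stabto\varsigma\,W\mathcal N,\qquad\varsigma^2=\frac12\sum_{j=1}^Jc_j\ru_j\,\E_j[W^2].
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:nondeg}
The operator $\cL$ is injective, and differentiating \eqref{eq:master} gives $\cL(\alpha e^{\alpha\cdot}\ru)^\phi=\bx_*'$. So a fluctuation of $(Y,X)$ can be removed by a time shift only if its input is a multiple of $(e^{\alpha\cdot}\ru)^\phi$. In case i) the input is never of this form almost surely, because $\eta_1-\mu*\eta_1=B^\xi+\mu*B^D$ and $B^\xi\ne0$. In case ii) the input vanishes only if all the matrices $P_\lambda\Sigma_\lambda P_\lambda^*$ do. The process $Y$ is covered by the theorem on adding $\xi$ to the rows of $\Phi$.
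\end{remark}

\section{Auxiliary results}\label{sec:aux}

\subsection{The limit equation and its linearization}

This subsection is deterministic. We often use that $\int e^{-cs}|\bU|(ds)<\infty$ for $c>\alpha$.

\begin{lemma}\label{lem:S}
For $\Lambda\in E$, equation \eqref{eq:limit} has a unique $C^1$ solution $\iota=\cS\Lambda$ with $\iota'-\Lambda'=O(e^{2\gamma t})$ as $t\to-\infty$. The map $\Lambda\mapsto(\cS\Lambda)'$ is continuous for $\|\cdot\|_\gamma$, and $\bx[\Lambda]$ solves \eqref{eq:master} with input $\Lambda^\phi$.
\end{lemma}
\begin{proof}
For such a solution put $w=h(\phi*\iota)(\mu*\iota')$. Then $w=O(e^{2\gamma t})$ and $\iota'-\Lambda'=\mu*(\iota'-\Lambda')-w$. Since $\hat\mu(2\gamma)$ has spectral radius less than $1$, iteration gives $\iota'=\Lambda'-U*w$. The problem is therefore equivalent to finding a continuous $w=O(e^{2\gamma t})$ with
\begin{equation}\label{eq:w}
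w=h(\phi*\iota)\,(\Lambda'-U^+*w),\qquad\text{where }\ \iota(t)=\Lambda(t)-\int_{-\infty}^t(U*w)(s)\,ds .
\end{equation}
As $w$ is the derivative of $Q[\bx[\Lambda]]$, this also proves the last claim.

Let $\Lambda$ range over a bounded set, so that $|\Lambda|+|\Lambda'|\le Ke^{\gamma t}$ for $t\le0$. Suppose $|w|\le Re^{2\gamma t}$ on $(-\infty,t_1]$, where $t_1\le0$. Then $\phi*\iota$ and $\Lambda'-U^+*w$ are bounded there by $C(K+Re^{\gamma t_1})e^{\gamma t}$. The function $h$ is Lipschitz and vanishes at $0$. Hence the right side of \eqref{eq:w} maps this weighted ball of radius $R$ into the ball of radius $C(K+Re^{\gamma t_1})^2$, with Lipschitz constant $C(K+Re^{\gamma t_1})e^{\gamma t_1}$. For $R$ large and then $t_1$ sufficiently negative, it is a contraction of the ball that depends continuously on $\Lambda$.

On $[t_1,b]$, \eqref{eq:w} is a Volterra equation with bounded kernels and a locally Lipschitz nonlinearity. Since $h$ is bounded, $|w(t)|\le C(1+\int_{t_1}^t|w|)$, so there is no blow-up. Picard iteration and Gronwall's inequality give existence, uniqueness and continuous dependence.
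\end{proof}

Call a linear operator $\cQ$ on c\`adl\`ag functions \emph{$K$-admissible} if there is a measure $A$ such that, for $t\le b$,
\[
A((-\infty,t])\le Ke^{\gamma t},\qquad|\cQ\bz(t)|\le Ke^{\gamma t}|z_1(t)|+\int_{(-\infty,t]}|\bz(s-)|\,A(ds).
\]
In this case $\|\cQ\bz\|_{\theta+\gamma}\le C\|\bz\|_\theta$. The operator $\cQ_*$ is admissible.

\begin{lemma}\label{lem:gronwall}
Let $\cQ$ be $K$-admissible. If $\|\bz\|_\theta<\infty$ and $\bz=\eta-\bU*\cQ\bz$, then $\|\bz\|_\theta\le C_K\|\eta\|_\theta$. Moreover, $\cL$ is well defined and bounded for $\|\cdot\|_\theta$.
\end{lemma}
\begin{proof}
Put $n(t)=\sup_{s\le t}e^{-\theta s}|\bz(s)|$ and
\[
A'(ds)=e^{(\theta-\kappa)s}\big(A(ds)+e^{\gamma s}ds\big),\qquad m(t)=\int_{(-\infty,t]}n(s-)\,A'(ds).
\]
Since $\kappa<\theta+\gamma$, the mass of $A'$ on $(-\infty,b]$ is bounded in terms of $K$. Admissibility gives
\[
|\cQ\bz(t)|\le Ke^{\gamma t}|z_1(t)|+e^{\kappa t}m(t).
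\]
By the density bound for $U^+$, and since $\kappa>\alpha$,
\[
|z_1(t)|\le|\eta(t)|+C\int_{-\infty}^te^{\alpha(t-s)}\big(e^{(\gamma+\theta)s}n(s)+e^{\kappa s}m(s)\big)ds\le e^{\theta t}\|\eta\|_\theta+Ce^{\kappa t}m(t).
\]
Hence $|\cQ\bz(t)|\le Ce^{\kappa t}(\|\eta\|_\theta+m(t))$. Inserting this in the equation yields $n(t)\le C\|\eta\|_\theta+Cm(t)$, and Gronwall's inequality for Stieltjes integrals proves the bound.

The bound holds uniformly for the operators $r\cQ_*$, $0\le r\le1$. By the method of continuity, $\bz\mapsto\bz+\bU*\cQ_*\bz$ is invertible on the Banach space of continuous functions with $\|\bz\|_\theta<\infty$.
\end{proof}

The map $Q$ is not differentiable in the supremum norm. The next lemma differentiates it along perturbations that keep $y$ monotone.

\begin{lemma}\label{lem:lin}
Let $(\Lambda_n)$ be bounded in $E$, and let $\bx_n=(y_n,x_n)$ be c\`adl\`ag solutions of \eqref{eq:master} with inputs $\Lambda_n^\phi+\varepsilon_n\eta_n$, where $\varepsilon_n>0$. Suppose that $\bx_n$ vanishes near $-\infty$, that the coordinates of $y_n$ are nondecreasing, and that $\|y_n\|_\gamma$ is bounded. Put $\bz_n=(\bx_n-\bx[\Lambda_n])/\varepsilon_n$.
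\begin{enumerate}[i)]
\item We have $\|\bz_n\|_\theta\le C\|\eta_n\|_\theta$, where $C$ depends only on the bounds for $\Lambda_n$ and $y_n$.
\item Suppose that $\varepsilon_n\to0$, $\Lambda_n\to e^{\alpha(\cdot+a)}\ru$ and $\|\eta_n-\eta(\cdot+a)\|_\theta\to0$, where $a\in\R$ and $\eta$ is continuous. Then $\|\bz_n-(\cL\eta)(\cdot+a)\|_\theta\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\bx[\Lambda_n]=(\tilde y_n,\tilde x_n)$. Then
\[
Q[\bx_n]-Q[\bx[\Lambda_n]]=\int h(\tilde x_n)\,d(y_n-\tilde y_n)+\int\big(h(x_n(s-))-h(\tilde x_n(s))\big)\,y_n(ds).
\]
Integrating the first term by parts, we see that this equals $\varepsilon_n\cQ_n\bz_n$, where
\[
\cQ_n\bz(t)=h(\tilde x_n(t))z_1(t)-\int_{-\infty}^t[\nabla h(\tilde x_n)\tilde x_n']\,z_1\,ds+\int_{(-\infty,t]}[G_n(s)z_2(s-)]\,y_n(ds)
\]
and $G_n(s)$ is the average of $\nabla h$ over the segment from $\tilde x_n(s)$ to $x_n(s-)$. By Lemma \ref{lem:S}, the $\cQ_n$ are $K$-admissible with a common $K$, for the measures $A=C(e^{\gamma s}ds+|y_n|(ds))$. Since $\bz_n=\eta_n-\bU*\cQ_n\bz_n$, Lemma \ref{lem:gronwall} gives i).

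For ii), we may shift time and take $a=0$. By i) and Lemma \ref{lem:S}, the functions $\bx_n$, $\tilde x_n$, $\tilde x_n'$ and $G_n$ converge uniformly on $(-\infty,b]$ to $\bx_*$, $x_*$, $x_*'$ and $\nabla h(x_*)$. Let $\bz=\cL\eta$. It is continuous and the $y_n$ are monotone, so the integrals in $\cQ_n\bz$ over compact intervals converge uniformly to those in $\cQ_*\bz$. Everything coming from $(-\infty,t]$ is $O(e^{(\theta+\gamma)t})$, uniformly in $n$. As $\kappa<\theta+\gamma$, it follows that $\|(\cQ_n-\cQ_*)\bz\|_\kappa\to0$. Now apply Lemma \ref{lem:gronwall} to
\[
\bz_n-\bz=\big(\eta_n-\eta-\bU*(\cQ_n-\cQ_*)\bz\big)-\bU*\cQ_n(\bz_n-\bz).\qedhere
\]
\end{proof}

\subsection{From the population to the innovations}

Let
\[
Q_N(t)=\sum_{S_k\le t}a_k(1-\pi_k)\re_{j_k}=\int_{[0,t]}h(X(s-)/N)\,Y(ds)
\]
be the compensator of the rejected births. By the definitions,
\[
Y=\re_{i_0}\one_{[0,\infty)}+\mu*I+M^\xi,\qquad I=Y-Q_N+D,\qquad X=\phi*I+M^\Phi .
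\]
Hence $I=\mu*I+M-Q_N$. Solving this renewal equation gives the exact identities
\begin{equation}\label{eq:exact}
I=U*(M-Q_N),\qquad (Y,X)=(U*M)^\phi+(-D,M^\Phi)-\bU*Q_N .
\end{equation}
In particular $Z=U*M_\infty$. Define
\[
\rho_N=1+\sup_{t\ge0}e^{-\gamma t}|\bM(t)|,\qquad\|z\|_*=\sup_{t\in\R}\frac{|z(t)|}{e^{\theta t}+e^{\gamma t}} .
\]

\begin{lemma}\label{lem:innov}
The following hold, with constants that are uniform in $N\le\infty$.
\begin{enumerate}[i)]
\item For $t\ge0$, $\big\|\sup_{s\le t}|\bM(s)|\big\|_{L^2}\le Ce^{\alpha t/2}$. Consequently $\E\rho_N^2\le C$.
\item $|W_N|\le C\rho_N$, and $|U*M(t)-W_Ne^{\alpha t}\ru|\le C\rho_Ne^{\beta t}$ for all $t\in\R$.
\item As $N\to\infty$, the processes $N^{-1/2}\bM(T_N+\cdot)$ are tight for $\|\cdot\|_*$, with continuous limit points.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $R_q(t)=\sum_{S_k\le t}e^{q\vartheta(t-S_k)}$ and $\delta=\alpha-2\vartheta>0$. Since $\E|Z(t)|\le Ce^{\alpha t}$, orthogonality and \eqref{eq:V} give $\E|M_\infty(t)|^2\le C\E R_2(t)\le Ce^{\alpha t}$. Then $Z=U*M_\infty$ gives $\|Z(t)\|_{L^2}\le Ce^{\alpha t}$. Splitting the sums $R_q$ into unit time intervals, we obtain
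\begin{equation}\label{eq:R}
\|R_1(t)\|_{L^2}\le\|R_2(t)\|_{L^2}\le Ce^{\alpha t},\qquad\E R_4(t)\le e^{2\vartheta t}\,\E R_2(t)\le Ce^{(2\alpha-\delta)t}.
\end{equation}
Write $\bM=\bM'+\bM''$, where $\bM'$ collects the jumps that the individual terms make at age $0$, including all of $D$.

The process $\bM'(t)$ is a martingale in the index $k$, evaluated at the stopping time $|Z(t)|$. Its differences have bounded conditional fourth moments. Doob's inequality proves i) for $\bM'$.

For $\bM''$, let $F\subset[t-1,t]$ be an interval of length $2^{-i}$. By Rosenthal's inequality \cite[Theorem 2.12]{HH}, \eqref{eq:V} and \eqref{eq:R}, the increment of $\bM''$ over $F$ has fourth moment at most
\[
C\big(2^{-2i}\,\E R_2(t)^2+2^{-i}\,\E R_4(t)\big)\le Ce^{2\alpha t}\big(2^{-2i}+2^{-i}e^{-\delta t}\big).
\]
So the largest increment over the $2^i$ dyadic subintervals of $[t-1,t]$ has $L^4$-norm at most $Ce^{\alpha t/2}(2^{-i/4}+e^{-\delta t/4})$.

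We use this for $i\le i_t=\lceil\alpha t/\log2\rceil$. The oscillation of $\bM''$ within an interval $F$ of length $2^{-i_t}$ is at most
\[
\sum_kV_k^\circ\big((F-S_k)\cap(0,\infty)\big),
\]
where $V_k^\circ$ is the variation measure of $\Gamma_k$. The martingale part of this sum satisfies the same Rosenthal bound. Its compensator is at most $C2^{-i_t}R_1(t)$ for all such $F$ simultaneously, and this is bounded in $L^2$. Dyadic chaining now shows that the modulus of continuity of $\bM''$ on $[t-1,t]$ at scale $2^{-i}$ has $L^2$-norm at most
\begin{equation}\label{eq:modulus}
Ce^{\alpha t/2}\big(2^{-i/4}+(1+t)e^{-\delta t/4}\big).
\end{equation}
Taking $i=0$ and summing over unit intervals proves i).

For ii), note that $|M(s)|\le\rho_Ne^{\gamma s}\one_{\{s\ge0\}}$ and $p_\alpha*M=W_Ne^{\alpha\cdot}\ru$. By Lemma \ref{lem:U}, the variation of $U-p_\alpha dt$ integrates $e^{-\beta t}$ over $\R$. This gives both bounds.

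For iii), \eqref{eq:modulus} gives the required control of $\bM''$ on compact intervals. The partial sums of the martingale behind $\bM'$, taken up to index $Nr$ and divided by $\sqrt N$, are tight in $r$ with continuous limit points, by the fourth moment criterion. The time change $r=|Z(T_N+t)|/N$ converges locally uniformly to $We^{\alpha t}$, by ii) with $N=\infty$. Finally, by i), the contribution of $|t|\ge A$ to the norm has expectation at most
\[
C\sum_{|n|\ge A-1}\frac{e^{\alpha n/2}}{e^{\theta n}+e^{\gamma n}},
\]
which tends to $0$ as $A\to\infty$.
\end{proof}

\begin{lemma}\label{lem:early}
Put $\rho=\rho_N+\rho_\infty$. For $t\ge0$,
\begin{gather}
|Y(t)-W_Ne^{\alpha t}\ru|+|X(t)-W_Ne^{\alpha t}\hat\phi(\alpha)\ru|\le C\rho^2\big(e^{\beta t}+e^{2\alpha t}/N\big),\label{eq:early}\\
\E|Q_N(t)|+\E|M(t)-M_\infty(t)|^2\le C\min\big(e^{2\alpha t}/N,\ e^{\alpha t}\big).\label{eq:ghost}
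\end{gather}
\end{lemma}
\begin{proof}
We have $I\le Y\le Z$ coordinatewise, and $|Z(t)|\le C\rho_\infty e^{\alpha t}$ by Lemma \ref{lem:innov}. Hence $X=\phi*I+M^\Phi$ is bounded by $C\rho e^{\alpha t}$. As $|h(x)|\le C|x|$, this gives $|Q_N(t)|\le C\rho^2e^{2\alpha t}/N$. Now \eqref{eq:early} follows from \eqref{eq:exact} and Lemma \ref{lem:innov} ii). The bound on $\E|Q_N|$ follows as well, because $Q_N\le Z$.

By \eqref{eq:exact}, $\E[Z-I]=U*\E Q_N$, so $\E|Z(t)-I(t)|\le Ce^{2\alpha t}/N$. The $k$-th martingale difference in $M-M_\infty$ is
\[
(\chi_k-1)\xi_k^\circ(t-S_k)+(\chi_k-a_k\pi_k)\re_{j_k}\one_{\{S_k\le t\}} .
\]
Therefore $\E|M(t)-M_\infty(t)|^2\le C\,\E\sum_{S_k\le t}(1-\chi_k)e^{2\vartheta(t-S_k)}$. This is at most $Ce^{2\alpha t}/N$, and also at most $C\E R_2(t)\le Ce^{\alpha t}$.
\end{proof}

\subsection{Associated martingales}

\begin{proof}[Proof of Theorem \ref{thm:mart}]
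\emph{i)} The convergence follows from \eqref{eq:Lambda}, \eqref{eq:ghost} and dominated convergence. If $\alpha/2<\Real\lambda<\alpha$, then the $L^2$-norm of $(\Lambda_N^\lambda-\Lambda_\infty^\lambda)(T_N+t)$ is at most
\[
C\sqrt N\int_\R|p_\lambda(t-s)|\min(e^{\alpha s},e^{\alpha s/2})\,ds,
\]
and the integral is finite.

\emph{ii)} Integrating \eqref{eq:Lambda} term by term gives the $L^2$-convergent series
\[
W_N=\rv_{i_0}+\sum_ke^{-\alpha S_k}\Big(\chi_k\,\rv\,\widehat{\xi_k^\circ}(\alpha)+(\chi_k-a_k\pi_k)\rv_{j_k}\Big).
\]
The series for $W$ is obtained by putting $\chi_k=a_k=\pi_k=1$. The individuals that are not accepted form disjoint subtrees, rooted at the \emph{rejected attempts}, that is, at the $k$ with $a_k=1$ and $\chi_k=0$. Let $W^{[k]}$ be the copy of $W$ built from the subtree of $k$. Grouping the orthogonal terms according to these subtrees, we get
\[
W-W_N=\sum_kd_k,\qquad d_k=a_ke^{-\alpha S_k}\Big((1-\chi_k)W^{[k]}-(1-\pi_k)\rv_{j_k}\Big).
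\]
Enlarge $\F_k$ by the subtrees of the rejected attempts among $1,\dots,k$. For this filtration the $d_k$ are martingale differences, with conditional variances
\begin{equation}\label{eq:dvar}
a_ke^{-2\alpha S_k}\Big((1-\pi_k)\,\E_{j_k}[W^2]-(1-\pi_k)^2\rv_{j_k}^2\Big).
\end{equation}

Put $T_N'=T_N-\sqrt{T_N}$. By \eqref{eq:ghost},
\begin{align*}
\E\sum_{S_k\le T_N/2}|d_k|&\le C\int_{[0,T_N/2]}e^{-\alpha s}\,d\,\E|Q_N(s)|\le\frac C{\sqrt N},\\
\E\sum_{S_k>T_N'}d_k^2&\le C\int_{(T_N',\infty)}e^{-2\alpha s}\,d\,\E|Q_N(s)|\le\frac{C(1+\sqrt{T_N})}N .
\end{align*}
Both ranges are negligible on the scale $\sqrt{\log N/N}$.

In the remaining range $T_N/2<S_k\le T_N'$, \eqref{eq:early} and part i) show that, uniformly in $k$,
\[
1-\pi_k=N^{-1}e^{\alpha S_k}\big(Wc_{j_k}+o_\Prob(1)\big)=o_\Prob(1).
\]
After an integration by parts they also give
\[
\int_{(T_N/2,T_N']}e^{-\alpha s}\,Y(ds)=\Big(\tfrac12W\ru+o_\Prob(1)\Big)\log N .
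\]
So the sum of \eqref{eq:dvar} over this range is $(\varsigma^2W^2+o_\Prob(1))\log N/N$.

In this range we also have $\sqrt{N/\log N}\,e^{-\alpha S_k}\le(\log N)^{-1/2}$. A normalized difference can therefore exceed a fixed $\varepsilon$ only if $\chi_k=0$ and $W^{[k]}$ exceeds a multiple of $\sqrt{\log N}$. Since $\E_jW^2<\infty$, the conditional Lindeberg condition holds. Proposition \ref{prop:mclt} completes the proof.
\end{proof}

We turn to the roots on the critical line. The computation parallels the one in \cite{KSH}.

\begin{proposition}\label{prop:crit}
Suppose $\sigma^2\ne\emptyset$, and let $r_N=T_N^{\,l+1/2}\sqrt N$. Then, for $\|\cdot\|_\theta$,
\[
r_N^{-1}\int_{-\infty}^{T_N+t}p^{(2)}(T_N+t-s)M(s)\,ds\ \stabto\ \sqrt W\,\zeta(t).
\]
Given $W>0$, the limit has the law of $\zeta(\cdot+\Theta)$.
\end{proposition}
\begin{proof}
Choose $\theta'\in(\theta,\alpha/2)$, so that $|p^{(2)}(s)|\le Ce^{\theta's}$ for $s\le0$. The part of the integral between $T_N$ and $T_N+t$ then has $\|\cdot\|_\theta$-norm at most $C\|M(T_N+\cdot)\|_*$. This is $O_\Prob(\sqrt N)$ by Lemma \ref{lem:innov}, hence negligible.

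Put
\[
G_{\lambda,i}=\int_0^{T_N}(T_N-s)^ie^{\lambda(T_N-s)}M(s)\,ds .
\]
The integral over $[0,T_N]$ equals $\sum_{\lambda\in\sigma^2}e^{\lambda t}P_\lambda G_{\lambda,l}$, plus a fixed linear combination of terms $t^me^{\lambda t}G_{\lambda,i}$ with $i<l$.

By \eqref{eq:ghost}, replacing $M$ by $M_\infty$ changes $G_{\lambda,i}$ by $O(\sqrt N)$ in $L^2$. The term $\re_{i_0}\one_{[0,\infty)}$ contributes $O(T_N^i\sqrt N)$. An individual of age $g_k=T_N-S_k\ge0$ contributes the martingale difference
\[
e^{\lambda g_k}\int_0^{g_k}(g_k-s)^ie^{-\lambda s}\xi_k^\circ(s)\,ds=e^{\lambda g_k}\Big(\lambda^{-1}g_k^i\,\widehat{\xi_k^\circ}(\lambda)+\mathrm{err}_k\Big).
\]
By \eqref{eq:V}, $\mathrm{err}_k$ is centered and has conditional $L^2$-norm at most $C(1+g_k)^{i-1}$. For each integer $n\ge0$ we have $\E\sum_{n\le g_k<n+1}e^{\alpha g_k}\le CN$. It follows that $G_{\lambda,i}=o_\Prob(r_N)$ for $i<l$, and that
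\[
G_{\lambda,l}=\lambda^{-1}\sum_{S_k\le T_N}g_k^le^{\lambda g_k}\,\widehat{\xi_k^\circ}(\lambda)+o_\Prob(r_N).
\]

Now $Z(s)=We^{\alpha s}\ru+O(\rho_\infty e^{\beta s})$. Integration by parts gives, for $\lambda,\lambda'\in\sigma^2$ and almost surely,
\[
r_N^{-2}\sum_{S_k\le T_N}g_k^{2l}e^{(\lambda+\overline{\lambda'})g_k}\re_{j_k}\ \to\ \frac{\alpha W\ru}{2l+1}\,\one_{\{\lambda=\lambda'\}} .
\]
Since $\sigma^2$ is closed under conjugation, this determines all conditional covariances of the real and imaginary parts. The sum of the fourth moments of the differences is $O(N^2T_N^{4l})=o(r_N^4)$. Proposition \ref{prop:mclt} and the Cram\'er--Wold device give the limit $\sqrt W\zeta$. Finally, shifting both times by $\Theta$ multiplies \eqref{eq:covcrit} by $W$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The identity \eqref{eq:exact} says that the rescaled population solves the deterministic equation \eqref{eq:master} with a random input. We first use the stability of this equation to get a law of large numbers. That identifies the covariance of the innovations, and the linearization then transfers their central limit theorem to $X$.

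\subsection{The law of large numbers}

Put
\[
\bx_N=N^{-1}(Y,X)(T_N+\cdot),\qquad\tilde\Lambda_N=N^{-1}\Lambda_N(T_N+\cdot),\qquad\varepsilon_N=r_N/N .
\]
By \eqref{eq:exact} and Lemma \ref{lem:U}, $\bx_N=(y_N,x_N)$ solves \eqref{eq:master} with input $\tilde\Lambda_N^\phi+\varepsilon_N\eta_N$, where
\begin{equation}\label{eq:etaN}
\eta_N=r_N^{-1}\Big(\big(\nu*M+(\one_{[0,\infty)}p^{(2)})*M\big)^\phi+(-D,M^\Phi)\Big)(T_N+\cdot).
\end{equation}
We have $\|\nu*z\|_\theta\le C\|z\|_*$ and $\|\phi*z\|_\theta\le C\|z\|_\theta$. The ancestor's term in $N^{-1/2}M(T_N+\cdot)$ has $\|\cdot\|_*$-norm at most $N^{\theta/\alpha-1/2}$, which tends to $0$. So Lemma \ref{lem:innov} and Proposition \ref{prop:crit} give $\|\eta_N\|_\theta=O_\Prob(1)$.

Since $Y\le Z$, we also have $\|y_N\|_\gamma\le C\rho_\infty$. By Theorem \ref{thm:mart} i), $\tilde\Lambda_N\to We^{\alpha\cdot}\ru$ in probability, because all other exponents have real part less than $\alpha$. Lemmas \ref{lem:S} and \ref{lem:lin} i) now yield
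\begin{equation}\label{eq:lln}
\big\|\bx_N-\bx_*(\cdot+\Theta)\big\|_\theta\to0\quad\text{in probability},
\end{equation}
where the limit is $0$ on $\{W=0\}$. As $\Prob(W>0)>0$, it follows that $y_*$ is nondecreasing and $0\le f_j(x_*)\le1$. Hence $\iota_*'=f(x_*)y_*'\ge0$.

\subsection{Central limit theorem for the innovations}

We claim that, for $\|\cdot\|_*$,
\begin{equation}\label{eq:fclt}
N^{-1/2}\bM(T_N+\cdot)\stabto(B^\xi,B^\Phi,B^D)(\cdot+\Theta),
\end{equation}
again with limit $0$ on $\{W=0\}$. By Lemma \ref{lem:innov} iii), it suffices to treat finitely many times.

Put $s_k=S_k-T_N$ and $C_j(s)=\E[\Gamma(t-s)\re_j(\Gamma(t'-s)\re_j)^\top]$. Given $\F_{k-1}$, the variable $\chi_k$ has mean $a_k\pi_k$ and is independent of $\Gamma_k$. So the conditional covariance of $N^{-1/2}(M^\xi,M^\Phi)$ at the times $T_N+t$ and $T_N+t'$ is
\[
\frac1N\sum_ka_k\pi_k\,C_{j_k}(s_k)=\sum_j\int C_j(s)\,f_j(x_N(s-))\,y_{N,j}(ds).
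\]
By \eqref{eq:V}, $C_j$ is continuous except at $t\wedge t'$, vanishes to the right of that point, and is $O(e^{-2\vartheta s})$. Since $\E|y_N(s)|\le Ce^{\alpha s}$, the range $s<-A$ contributes $O(e^{-(\alpha-2\vartheta)A})$ in mean. On $[-A,t\wedge t']$ we use \eqref{eq:lln} and the continuity of $y_*$. Thus the expression converges in probability to \eqref{eq:cov} at $(t+\Theta,t'+\Theta)$.

In the same way, the conditional covariance of $N^{-1/2}D$ is
\[
\int_{(-\infty,t\wedge t']}(fh)(x_N(s-))\operatorname{diag}(y_N(ds)),
\]
which converges to the covariance of $B^D(\cdot+\Theta)$. The conditional cross-covariances vanish because $\Gamma_k$ is centered. The sum of the fourth moments is at most $CN^{-2}\E R_4(T_N+t)$, which tends to $0$ by \eqref{eq:R}. Proposition \ref{prop:mclt} proves \eqref{eq:fclt}. Tightness shows in addition that the Gaussian processes have continuous versions of finite $\|\cdot\|_*$-norm.

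\subsubsection*{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work under $\Prob(\,\cdot\mid W>0)$. In case i), \eqref{eq:etaN} and \eqref{eq:fclt} give $\eta_N\stabto\eta(\cdot+\Theta)$ for $\|\cdot\|_\theta$. In case ii) the same follows from Proposition \ref{prop:crit}, since the other terms of \eqref{eq:etaN} are $O_\Prob(\sqrt N/r_N)$.

Moreover, $\tilde\Lambda_N\to e^{\alpha(\cdot+\Theta)}\ru$ in probability and $\|y_N\|_\gamma\le C\rho_\infty$. These convergences hold jointly with any $\F_\infty$-measurable random variable. By Skorokhod's representation theorem we may assume that they hold almost surely, and apply Lemma \ref{lem:lin} ii) path by path. This gives
\[
\varepsilon_N^{-1}\big(\bx_N-\bx[\tilde\Lambda_N]\big)\stabto(\cL\eta)(\cdot+\Theta)\qquad\text{for }\|\cdot\|_\theta .
\]
Since $\cS$ commutes with shifts and $b$ is arbitrary, the second component is the assertion.
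\end{proof}

\subsection{Application}

The centering in Theorem \ref{thm:main} is random and cannot be read off directly from $X$. We now deduce a statement with a deterministic centering, which makes no reference to the coupling.

Fix a row vector $\mathrm a$ and $t_0\in\R$. Assume that $\mathrm ax_*(t_0)>0$, that $\mathrm ax_*'(t_0)>0$, and that $\mathrm ax_*(t)<\mathrm ax_*(t_0)$ for $t<t_0$. Put
\[
\tau_N=\inf\{t:\mathrm aX(t)\ge N\mathrm ax_*(t_0)\},\qquad\Delta_N(t)=X(\tau_N+t)-Nx_*(t_0+t).
\]
For a function $z$ let
\[
\Pi z(t)=z(t_0+t)-\frac{\mathrm az(t_0)}{\mathrm ax_*'(t_0)}\,x_*'(t_0+t).
\]
If $\sigma^1\ne\{\alpha\}$, let $\alpha'$ be the largest real part in $\sigma^1\setminus\{\alpha\}$. Let $m$ be the largest degree of $e^{-\lambda t}p_\lambda(t)$ among the roots with $\Real\lambda=\alpha'$. For these roots, let $W_\lambda\in\mathbb C^J$ be the coefficient of $t^me^{\lambda t}$ in $\Lambda_\infty$.

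\begin{corollary}\label{cor:shape}
Assume (A1)--(A3). Under $\Prob(\,\cdot\mid W>0)$, the following hold locally uniformly.
\begin{enumerate}[i)]
\item If $\sigma^1=\{\alpha\}$, then $\Delta_N/r_N\stabto\Pi\cG$, with $r_N$ and $\cG$ as in Theorem \ref{thm:main}.
\item Otherwise
\[
\Delta_N=T_N^m\sum_{\Real\lambda=\alpha'}\Big(\frac NW\Big)^{\lambda/\alpha}\,\Pi\cL_2\big(e^{\lambda\cdot}W_\lambda\big)^\phi+o_\Prob\big(T_N^mN^{\alpha'/\alpha}\big).
\]
\end{enumerate}
\end{corollary}
\begin{proof}
Put $\Theta_N=\alpha^{-1}\log W_N$. It is defined with probability tending to $1$, and $\Theta_N\to\Theta$. Write
\[
N^{-1}X(T_N-\Theta_N+t)=x_*(t)+\varepsilon_Nz_N(t).
\]
In case i) take $\varepsilon_N=r_N/N$. Here $\tilde\Lambda_N=W_Ne^{\alpha\cdot}\ru$, so the proof of Theorem \ref{thm:main} gives $z_N\stabto\cG$ for $\|\cdot\|_\theta$.

In case ii) take $\varepsilon_N=T_N^mN^{\alpha'/\alpha-1}$, which is of larger order than $r_N/N$. By \eqref{eq:etaN} and Theorem \ref{thm:mart} i), the input of $\bx_N$ is
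\[
(W_Ne^{\alpha\cdot}\ru)^\phi+\varepsilon_N\Big(\sum_{\Real\lambda=\alpha'}N^{(\lambda-\alpha')/\alpha}(e^{\lambda\cdot}W_\lambda)^\phi+o_\Prob(1)\Big),
\]
with the error measured in $\|\cdot\|_\theta$. Every subsequence has a further subsequence along which the unimodular factors converge. Lemma \ref{lem:lin} ii), applied with $\Lambda_n=W_Ne^{\alpha\cdot}\ru$ and $a=\Theta$, therefore gives
\[
z_N=\sum_{\Real\lambda=\alpha'}N^{(\lambda-\alpha')/\alpha}\,W^{-\lambda/\alpha}\,\cL_2(e^{\lambda\cdot}W_\lambda)^\phi+o_\Prob(1).
\]

In both cases $z_N$ is tight with continuous limit points. Hence $\tau_N-T_N+\Theta_N\to t_0$, and $\mathrm aX(\tau_N)/N$ exceeds the level by $o_\Prob(\varepsilon_N)$. Since $x_*$ is $C^1$,
\[
\tau_N=T_N-\Theta_N+t_0-\varepsilon_N\frac{\mathrm az_N(t_0)}{\mathrm ax_*'(t_0)}+o_\Prob(\varepsilon_N).
\]
Substituting this gives $\Delta_N=N\varepsilon_N(\Pi z_N+o_\Prob(1))$.
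\end{proof}

The next corollary gives the error in the first-order approximation of the type proved in \cite{BR,BHKK}, for the coupling used here.

\begin{corollary}\label{cor:shift}
Assume (A1)--(A3), and suppose that $\alpha$ is the only root with $\Real\lambda\ge\alpha/2$. Under $\Prob(\,\cdot\mid W>0)$, locally uniformly in $t$,
\[
\frac{X(T_N+t)-Nx_*(t+\Theta)}{\sqrt{N\log N}}\stabto\frac\varsigma\alpha\,\mathcal N\,x_*'(t+\Theta).
\]
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main}, $X(T_N+t)=Nx_*(t+\Theta_N)+O_\Prob(\sqrt N)$. By Theorem \ref{thm:mart} ii), $\sqrt{N/\log N}\,(\Theta_N-\Theta)\stabto\varsigma\mathcal N/\alpha$.
\end{proof}

For the epidemics of Example \ref{ex:sir} with permanent immunity, $c_j=\ru_j/n_j$. So $\varsigma>0$, and the logarithm is always present.

\begin{example}
Consider the Markov SIR epidemic in two communities of equal size, counted by $X=I$. Let the removal rate be $1$, and let the contact rates be $\beta_1$ within and $\beta_2>0$ between the communities, with $\beta_1+\beta_2>1$. The determinant vanishes at $\alpha=\beta_1+\beta_2-1$ and at $\lambda=\beta_1-\beta_2-1$. The normalization in Corollary \ref{cor:shape} is therefore
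\[
\sqrt N\ \text{ if }\beta_1<3\beta_2+1,\qquad\sqrt{N\log N}\ \text{ if }\beta_1=3\beta_2+1,\qquad N^{\lambda/\alpha}\ \text{ if }\beta_1>3\beta_2+1 .
\]
In the last case the leading term is nonzero with positive probability. Indeed, $W_\lambda$ is a multiple of $(1,-1)^\top$ with nonzero mean. It vanishes on $\{W=0\}$, because $Z=\Lambda_\infty+O(e^{\gamma t})$ is nonnegative. Moreover, $\cL_2(e^{\lambda\cdot}W_\lambda)^\phi=e^{\lambda t}W_\lambda+O(e^{\kappa t})$ as $t\to-\infty$, and this is not a multiple of $x_*'$ when $W_\lambda\neq0$. So even in this Markov model, fluctuations of order $\sqrt N$ are the wrong description of a major outbreak started by one case.
\end{example}

\begin{example}
The same transition occurs with a single type. Let contacts form a Poisson process with total mean $R_0>1$, whose intensity is proportional to the Gamma density with integer shape $n\ge2$ and rate $1$. The determinant vanishes at the points $R_0^{1/n}e^{2\pi ik/n}-1$; compare the branching approximation of epidemics in \cite{IKM}. Case ii) of Corollary \ref{cor:shape} applies exactly when
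\[
R_0^{1/n}\big(2\cos(2\pi/n)-1\big)>1 .
\]
For $R_0=15$ this means $n\ge16$. The leading correction to the epidemic curve then oscillates in $\log N$, with an amplitude and a phase inherited from the first generations of cases.
\end{example}

\begin{thebibliography}{99}
\bibitem{BD} F. Ball and P. Donnelly. Strong approximations for epidemic models. \emph{Stochastic Process. Appl.} 55 (1995), 1--21.
\bibitem{BEM} V. Bansaye, X. Erny and S. M\'el\'eard. Sharp approximation and hitting times for stochastic invasion processes. \emph{Stochastic Process. Appl.} 178 (2024).
\bibitem{BHKK} A. D. Barbour, K. Hamza, H. Kaspi and F. C. Klebaner. Escape from the boundary in Markov population processes. \emph{Adv. in Appl. Probab.} 47 (2015), 1190--1211.
\bibitem{BR} A. D. Barbour and G. Reinert. Approximating the epidemic curve. \emph{Electron. J. Probab.} 18 (2013), no. 54.
\bibitem{Di} O. Diekmann. Limiting behaviour in an epidemic model. \emph{Nonlinear Anal.} 1 (1977), 459--470.
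\bibitem{FHJK} J. Y. Fan, K. Hamza, P. Jagers and F. C. Klebaner. Limit theorems for multi-type general branching processes with population dependence. \emph{Adv. in Appl. Probab.} 52 (2020), 1127--1163.
\bibitem{GLS} G. Gripenberg, S.-O. Londen and O. Staffans. \emph{Volterra Integral and Functional Equations}. Cambridge University Press, 1990.
\bibitem{HH} P. Hall and C. C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.
\bibitem{HL} E. H\"ausler and H. Luschgy. \emph{Stable Convergence and Stable Limit Theorems}. Springer, 2015.
\bibitem{IKM} A. Iksanov, K. Kolesko and M. Meiners. Asymptotic fluctuations in supercritical Crump--Mode--Jagers processes. \emph{Ann. Probab.} 52 (2024), 1538--1606.
\bibitem{Ja} P. Jagers. General branching processes as Markov fields. \emph{Stochastic Process. Appl.} 32 (1989), 183--212.
\bibitem{KS} H. Kesten and B. P. Stigum. Additional limit theorems for indecomposable multidimensional Galton--Watson processes. \emph{Ann. Math. Statist.} 37 (1966), 1463--1481.
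\bibitem{KKM} K. Kolesko, A. Ko{\l}odziejska and M. Meiners. Asymptotic fluctuations in supercritical multi-type Crump--Mode--Jagers processes. arXiv:2607.22414, 2026.
\bibitem{KMT} K. Kolesko, M. Meiners and I. Tomic. Asymptotic expansions of solutions to Markov renewal equations and their application to general branching processes. arXiv:2503.05468, 2025.
\bibitem{KSH} K. Kolesko and E. Sava-Huss. Limit theorems for discrete multitype branching processes counted with a characteristic. arXiv:2112.01862, 2021.
\bibitem{Ku} T. G. Kurtz. Limit theorems for sequences of jump Markov processes approximating ordinary differential processes. \emph{J. Appl. Probab.} 8 (1971), 344--356.
\bibitem{Ne} O. Nerman. On the convergence of supercritical general (C-M-J) branching processes. \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981), 365--395.
\bibitem{PP} G. Pang and \'E. Pardoux. Functional central limit theorems for epidemic models with varying infectivity. \emph{Stochastics} 95 (2023), 819--866.
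\end{thebibliography}

\end{document}
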